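\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hdg}{\mathrm{hdg}}
\DeclareMathOperator{\rank}{rank}

\title[Counting elliptic fibrations: a short proof]{A short proof of the counting formula for elliptic fibrations on K3 surfaces}
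\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Festi and Veniani's formula for the number of jacobian elliptic fibrations, up to automorphisms, on a complex projective K3 surface.
It uses neither the classification of singular fibers nor Nikulin's theorem on lifting isometries of discriminant forms.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a complex projective K3 surface, with N\'eron--Severi lattice \(S_X\) and transcendental lattice \(T_X\).
A \emph{jacobian fibration} on \(X\) is an elliptic fibration \(X \to \IP^1\) that has a section.
Fibrations with the same fiber class are regarded as equal, and \(\cJ_X\) stands for the set of jacobian ones.
Sterk~\cite{Sterk} showed that \(\cJ_X/\Aut(X)\) is finite.

A fiber and a section span a hyperbolic plane \(\bU\) in \(S_X\), so that
\[
    S_X \cong \bU \oplus W
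\]
for a negative definite lattice \(W\), known as the \emph{frame} of the fibration.
Fibrations with isomorphic frames need not be related by an automorphism.
The number of orbits with frame \(W\) is the \emph{multiplicity} of \(W\).

Oguiso~\cite{Oguiso} found the multiplicities for the Kummer surface of a product of two non-isogenous elliptic curves, and Braun, Kimura and Watari~\cite{BKW} obtained upper bounds by lattice theory.
Festi and Veniani~\cite[Thm.~2.8]{FV} then proved that on every \(X\) the multiplicity of \(W\) is a number of double cosets in the orthogonal group of the discriminant form \(T_X^\sharp\), namely
\[
    |\OO_\hdg^\sharp(T_X) \backslash \OO(T_X^\sharp) / \OO^\sharp(W)|.
\]
The later papers known to us, such as \cite{CM,CMW}, quote this result without a new proof.

A closely related earlier work is due to Ma~\cite[\S2.2 and \S4]{Ma}.
He described the orbits and stabilizers of the isotropic vectors that lie in a hyperbolic plane, and he studied elliptic fibrations on Fourier--Mukai partners in terms of lattices.
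(As we remember it, double coset counts of the above shape already appear there.)
Both \cite{FV} and \cite{Ma} rely on Nikulin's theorem \cite[Thm.~1.14.2]{Nikulin}, which rests on \(p\)-adic lattices, spinor norms and strong approximation.

The purpose of this paper is to prove the formula (Theorem~\ref{thm:main}) in the same generality and with less effort.
Our argument differs from the one in \cite{FV} in three places.
\begin{itemize}
    \item In \cite[Prop.~2.4]{FV} a class is moved to a section by reflections, with a separate computation for each Dynkin type of fiber. All that is needed is an isometry acting trivially on the discriminant group, and one transvection provides it (Lemma~\ref{lem:geometric}).
    \item Automorphisms are produced in \cite[Lemma~2.2, Prop.~2.7 and \S2.4]{FV} from translations by sections, an ample divisor built out of fiber components, and Weyl chambers of root lattices. We replace all three by minimizing one positive integer (Lemma~\ref{lem:ample}).
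    \item The case of Nikulin's theorem that we need is proved directly (Proposition~\ref{prop:lift}). The only arithmetic theorem used is the classification of indefinite even unimodular lattices, which is already required to identify the K3 lattice.
\end{itemize}
In particular, reducible fibers play no role.

The tools are classical, and our contribution is to show that they suffice.
Lemma~\ref{lem:Eichler} is a special case of Eichler's criterion, with essentially its usual proof (see \cite[\S10]{Eichler} and \cite[Prop.~3.3]{GHS}); the same transvections occur in \cite[\S2.2]{Ma}.
The gluing in Proposition~\ref{prop:lift} follows the idea of Wall's proof of stable equivalence~\cite{Wall}, and combining stable equivalence with cancellation is familiar in surgery theory (cf.~\cite{CS}).
The two minimizations are adapted from standard arguments on reflection groups (cf.~\cite[\S1.12]{Humphreys}).
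The bijection in \S\ref{sec:proof} is the one defined in \cite{FV}.

\subsection*{Contents of the paper}
The whole proof is in \S\ref{sec:main}.
In \S\ref{sec:example} we evaluate the formula in Picard number \(3\).

\section{Main theorem} \label{sec:main}

We set up notation in \S\ref{sec:lattices} and prove four auxiliary statements in \S\ref{sec:preliminary}, two on lattices and two on K3 surfaces.
The theorem is stated in \S\ref{sec:statement} and deduced from them in \S\ref{sec:proof}.

\subsection{Lattices} \label{sec:lattices}

All lattices are even and nondegenerate, and all isometries are bijective.
The \emph{discriminant group} of a lattice \(L\) is \(L^\sharp \coloneqq L^\vee/L\).
It has order \(|{\det L}|\) and carries the quadratic form \(\bar x \mapsto x^2 \in \IQ/2\IZ\), where \(\bar x\) is the class of \(x \in L^\vee\).
An isometry \(\gamma \colon L \to L'\) induces an isometry \(\gamma^\sharp \colon L^\sharp \to L'^\sharp\), and we put \(\OO^\sharp(L) \coloneqq \{\gamma^\sharp \mid \gamma \in \OO(L)\}\).
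A unimodular sublattice is always an orthogonal summand.
If \(M\) is unimodular, we identify \((L \oplus M)^\sharp\) with \(L^\sharp\).

We call \(\gamma \in \OO(L)\) \emph{stable} if \(\gamma^\sharp = \id\), that is, if \(\gamma(x) - x \in L\) for all \(x \in L^\vee\).
An isometry of a unimodular sublattice, extended by the identity on the orthogonal complement, is stable.
So is the reflection
\[
    \rho_r(x) \coloneqq x + (x \cdot r)r
\]
in a vector \(r \in L\) with \(r^2 = -2\).

A \emph{hyperbolic pair} in \(L\) is a pair of vectors \((v,w)\) with \(v^2 = w^2 = 0\) and \(v \cdot w = 1\).
The lattice \(\bU\) has a hyperbolic pair \((e,f)\) as a basis, so hyperbolic pairs in \(L\) are the same as embeddings \(\bU \hookrightarrow L\).
Two pairs are \emph{equivalent}, written \(\sim\), if a stable isometry of \(L\) takes one to the other.

We use the following case of Milnor's classification \cite[Ch.~V, Thm.~5]{Serre}.
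\begin{itemize}
    \item[(M)] An even unimodular lattice of signature \((n,n)\) is isomorphic to \(\bU^n\).
\end{itemize}

\subsection{Preliminary results} \label{sec:preliminary}

\begin{lemma}[Eichler] \label{lem:Eichler}
Two hyperbolic pairs \((v,w)\) and \((v',w')\) in a lattice \(L\) are equivalent in each of the following cases:
\begin{itemize}
    \item[(a)] \(v = v'\) or \(w = w'\);
    \item[(b)] \(L\) contains a copy of \(\bU^2\).
\end{itemize}
\end{lemma}
\begin{proof}
(a) By symmetry we may assume \(v = v'\). Then \(a \coloneqq w' - w\) is orthogonal to \(v\). Define
\[
    \tau(x) \coloneqq x + sa - tv, \qquad \text{where } s = x \cdot v, \quad t = x \cdot a + \tfrac12 s a^2.
\]
For \(x \in L^\vee\) both \(s\) and \(t\) are integers, and
\(\tau(x)^2 - x^2 = 2s(x \cdot a) + s^2a^2 - 2st = 0\).
Hence \(\tau\) is a stable isometry.
It fixes \(v\) and sends \(w\) to a vector \(w' - tv\), whose square \(-2t\) must vanish.
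Thus \(\tau(w) = w'\).

(b) Let \((e_1,f_1)\) and \((e_2,f_2)\) be the standard pairs of \(\bU^2 \subset L\).
It suffices to show that \((v,w) \sim (e_1,f_1)\).
Under the identification
\[
    ae_1 + bf_1 + ce_2 + df_2 \longleftrightarrow \begin{pmatrix} c & -a \\ b & d \end{pmatrix},
\]
the square of a vector of \(\bU^2\) is twice its determinant.
Left and right multiplications by \(\mathrm{SL}_2(\IZ)\) therefore give stable isometries of \(L\).
By the Euclidean algorithm they can make the \(\bU^2\)-component of \(v\) diagonal, so we may assume that \(v\) is orthogonal to \(e_1\) and \(f_1\).

Let \(u\) be the component of \(w\) in \(\langle e_1,f_1 \rangle^\perp\), and put \(z \coloneqq u + f_1 - \frac12 u^2 e_1\).
Then \(z^2 = 0\) and \(v \cdot z = e_1 \cdot z = 1\), so (a) gives
\[
    (v,w) \sim (v,z) \sim (e_1,z) \sim (e_1,f_1). \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:lift}
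Let \(L\) and \(L'\) be lattices of the same signature, and suppose that \(L\) contains a copy of \(\bU\).
Then every isometry \(\varphi \colon L^\sharp \to L'^\sharp\) is induced by an isometry \(L \to L'\).
\end{proposition}
\begin{proof}
We first lift \(\varphi\) after adding copies of \(\bU\), and then cancel them.
Let \(n \coloneqq \rank(L)\) and \(d \coloneqq |L^\sharp|\), and define
\[
    M \coloneqq \{(x,y) \in L^\vee \times L'^\vee \mid \varphi(\bar x) = \bar y\}, \qquad (x,y)^2 \coloneqq y^2 - x^2.
\]
As \(\varphi\) preserves the quadratic forms, \(M\) is an even lattice, and its signature is \((n,n)\).
It is unimodular, because its sublattice \(L \times L'\) has index \(d\) and determinant \(\pm d^2\).

Choose a basis \(v_1,\ldots,v_n\) of \(L\), let \(x_1,\ldots,x_n\) be the dual basis of \(L^\vee\), and pick \(y_i\) with \((x_i,y_i) \in M\).
In \(L \oplus M\) the vectors
\[
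    a_i \coloneqq (v_i,v_i,0), \qquad b_i \coloneqq (0,x_i,y_i)
\]
satisfy \(a_i \cdot a_j = 0\) and \(a_i \cdot b_j = -\delta_{ij}\).
They therefore span a unimodular sublattice \(N\) of signature \((n,n)\), and
\[
    L \oplus M = N^\perp \oplus N.
\]

A vector \((v,x,y)\) of \((N^\perp)^\vee \subset L^\vee \oplus M\) is orthogonal to all \(a_i\), so \(v = x\). Consequently,
\begin{equation} \label{eq:projection}
    (v,x,y)^2 = y^2 \qquad \text{and} \qquad \bar y = \varphi(\bar v).
\end{equation}
If the vector lies in \(N^\perp\), then \(\bar v = 0\) and hence \(y \in L'\).
Thus \((v,x,y) \mapsto y\) embeds \(N^\perp\) into \(L'\).
This embedding is onto, since both lattices have rank \(n\) and determinant \(\pm d\).
By \eqref{eq:projection}, it induces \(\varphi\) on \((N^\perp)^\sharp = (L \oplus M)^\sharp = L^\sharp\).
As \(M \cong N \cong \bU^n\) by (M), we obtain for \(k = n\) an isometry
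\[
    \psi \colon L \oplus \bU^k \to L' \oplus \bU^k \qquad \text{with } \psi^\sharp = \varphi.
\]

If \(k \geq 1\), then \(L \oplus \bU^k\) contains \(\bU^2\).
By Lemma~\ref{lem:Eichler}(b), we can precompose \(\psi\) with a stable isometry so that it maps the last summand \(\bU\) onto the last summand \(\bU\).
Restricting to the orthogonal complements lowers \(k\) by one and leaves \(\psi^\sharp\) unchanged.
After \(n\) steps we reach \(k = 0\).
\end{proof}

We now turn to the K3 surface \(X\). Fix an ample class \(h \in S_X\) and let
\[
    P \coloneqq \{x \in S_X \otimes \IR \mid x^2 \geq 0, \ x \cdot h > 0\}.
\]
By the Hodge index theorem, \(S_X\) has signature \((1,\rank(S_X)-1)\), and \(P\) and \(-P\) are the connected components of \(\{x \neq 0 \mid x^2 \geq 0\}\).
Hence an isometry preserves \(P\) as soon as it maps one vector of \(P\) into \(P\).
This applies to each reflection \(\rho_r\), because \(r^\perp\) meets \(P\).
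Every nonzero nef class lies in \(P\).

We need three standard facts, for which we refer to \cite[Ch.~2, \S1 and Prop.~3.10; Ch.~8, \S1]{Huybrechts}.
\begin{itemize}
    \item[(K1)] A smooth rational curve has square \(-2\). If \(D \in S_X\) has square \(-2\), then \(D\) or \(-D\) is effective.
    \item[(K2)] A class \(x \in P \cap S_X\) is nef if \(x \cdot C \geq 0\) for all smooth rational curves \(C\). It is ample if all these inequalities are strict and \(x^2 > 0\).
    \item[(K3)] A primitive nef class of square \(0\) is the fiber class of an elliptic fibration \(X \to \IP^1\).
\end{itemize}

\begin{definition}[cf.~{\cite[Def.~2.1]{FV}}]
A hyperbolic pair in \(S_X\) is \emph{geometric} if it has the form \((E,E+O)\), where \(E\) is the fiber class of an elliptic fibration and \(O\) is the class of a section.
The corresponding embeddings \(\bU \hookrightarrow S_X\) are also called geometric, and they form a set \(\cE_X\).
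\end{definition}

\begin{lemma} \label{lem:geometric}
Every hyperbolic pair in \(S_X\) is equivalent to a geometric one.
\end{lemma}
\begin{proof}
Changing the sign on a hyperbolic plane is a stable isometry, so the given equivalence class contains pairs \((v,w)\) with \(v \in P\).
Choose one for which the positive integer \(v \cdot h\) is minimal.
For every smooth rational curve \(C\), minimality gives
\[
    v \cdot h \leq \rho_C(v) \cdot h = v \cdot h + (v \cdot C)(C \cdot h),
\]
so \(v \cdot C \geq 0\).
Moreover, \(v\) is primitive because \(v \cdot w = 1\).
By (K2) and (K3), it is the fiber class \(E\) of an elliptic fibration.

The class \(D \coloneqq w - v\) satisfies \(D^2 = -2\) and \(D \cdot E = 1\).
Since \(E\) is nef, (K1) shows that \(D\) is effective and has an irreducible component \(O\) with \(O \cdot E = 1\).
This curve maps to \(\IP^1\) with degree one, so it is a section.
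By Lemma~\ref{lem:Eichler}(a), \((v,w) \sim (E,E+O)\).
\end{proof}

\begin{lemma} \label{lem:ample}
Let \(A \subset S_X\) be a nonempty set of nonzero nef classes, and suppose that \(\gamma \in \OO(S_X)\) maps them to nef classes.
Then there exists \(\alpha \in \OO(S_X)\) such that \(\alpha(h)\) is ample and
\begin{equation} \label{eq:constraints}
    \alpha^\sharp = \gamma^\sharp, \qquad \alpha|_A = \gamma|_A.
\end{equation}
\end{lemma}
\begin{proof}
An isometry \(\alpha\) satisfying \eqref{eq:constraints} maps \(A \subset P\) into \(P\).
It therefore preserves \(P\), and \(\alpha(h) \cdot h\) is a positive integer.
Choose \(\alpha\) so that this integer is minimal.

Suppose that \(\alpha(h)\) is not ample.
By (K2), \(\alpha(h) \cdot C \leq 0\) for some smooth rational curve \(C\).
Then \(D \coloneqq \alpha^{-1}(C)\) satisfies \(D^2 = -2\) and \(h \cdot D \leq 0\), so \(-D\) is effective by (K1).
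It follows that \(\alpha(h) \cdot C = h \cdot D < 0\), and that
\[
    0 \leq \alpha(a) \cdot C = a \cdot D \leq 0 \qquad \text{for all } a \in A.
\]
Hence \(\rho_C\) fixes every \(\alpha(a)\), and \(\rho_C \circ \alpha\) also satisfies \eqref{eq:constraints}.
This contradicts minimality, because
\[
    \rho_C(\alpha(h)) \cdot h = \alpha(h) \cdot h + (\alpha(h) \cdot C)(C \cdot h) < \alpha(h) \cdot h. \qedhere
\]
\end{proof}

\subsection{Statement and corollary} \label{sec:statement}

Write \(\aut(X)\) for the image of \(\Aut(X)\) in \(\OO(S_X)\).

\begin{definition}[cf.~{\cite[Def.~2.5]{FV}}]
The \emph{frame genus} \(\cW_X\) consists of the isomorphism classes of negative definite lattices of rank \(\rank(S_X) - 2\) whose discriminant form is isometric to \(S_X^\sharp\).
Taking the frame \(\iota(\bU)^\perp\) of a geometric embedding \(\iota\) gives a map
\[
    \fr_X \colon \cE_X/\aut(X) \to \cW_X,
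\]
and the \emph{multiplicity} of \(W \in \cW_X\) is \(|\fr_X^{-1}(W)|\).
\end{definition}

The lattices \(S_X\) and \(T_X\) are orthogonal complements of each other in the unimodular lattice \(H^2(X,\IZ)\).
This identifies \(S_X^\sharp\) with \(T_X^\sharp\), up to the sign of the form, and so \(\OO(S_X^\sharp) = \OO(T_X^\sharp)\).
Let \(\OO_\hdg^\sharp(T_X)\) be the subgroup induced by the Hodge isometries of \(T_X\).

For \(W \in \cW_X\), we identify \(W^\sharp\) with \(S_X^\sharp\) by a fixed isometry, so that \(\OO^\sharp(W)\) also becomes a subgroup of \(\OO(T_X^\sharp)\).
Another choice conjugates this subgroup and does not affect the number of double cosets below.

\begin{theorem}[Festi--Veniani] \label{thm:main}
For every complex projective K3 surface \(X\) and every \(W \in \cW_X\),
\[
    |\fr_X^{-1}(W)| = |\OO_\hdg^\sharp(T_X) \backslash \OO(T_X^\sharp) / \OO^\sharp(W)|.
\]
This is also the number of \(\Aut(X)\)-orbits of jacobian fibrations with frame \(W\).
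\end{theorem}

We do not assume that \(X\) has a jacobian fibration: the proof produces one from any \(W \in \cW_X\).
Summing over all frames gives the total count.

\begin{corollary} \label{cor:total}
For every complex projective K3 surface \(X\),
\[
    |\cJ_X/\Aut(X)| = \sum_{W \in \cW_X} |\OO_\hdg^\sharp(T_X) \backslash \OO(T_X^\sharp) / \OO^\sharp(W)|.
\]
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Put \(G \coloneqq \OO(T_X^\sharp)\), \(H \coloneqq \OO_\hdg^\sharp(T_X)\) and \(K \coloneqq \OO^\sharp(W)\).
An isometry \(\alpha\) of \(S_X\) extends to a Hodge isometry of \(H^2(X,\IZ)\) exactly when \(\alpha^\sharp \in H\) \cite[Cor.~1.5.2]{Nikulin}.
The Torelli theorem (\cite{PSS}, \cite[Ch.~7, Thm.~5.3]{Huybrechts}) therefore reads
\begin{equation} \label{eq:Torelli}
    \aut(X) = \{\alpha \in \OO(S_X) \mid \alpha^\sharp \in H \text{ and } \alpha(h) \text{ is ample}\}.
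\end{equation}

A geometric embedding \(\iota\) with frame \(W\) extends to an isometry \(\mu \colon \bU \oplus W \to S_X\), which gives an element \(\mu^\sharp \in G\).
The extensions of \(\iota\) are precisely the maps \(\mu \circ (\id \oplus \kappa)\) with \(\kappa \in \OO(W)\), and they give precisely the elements of the coset \(\mu^\sharp K\).
Replacing \(\iota\) by \(\alpha \circ \iota\) with \(\alpha \in \aut(X)\) multiplies this coset on the left by \(\alpha^\sharp \in H\).
We thus have a well-defined map
\[
    \dc \colon \fr_X^{-1}(W) \to H \backslash G / K, \qquad \iota \mapsto H \mu^\sharp K.
\]

\emph{The map is surjective.}
Let \(g \in G\).
By Proposition~\ref{prop:lift}, there is an isometry \(\mu \colon \bU \oplus W \to S_X\) with \(\mu^\sharp = g\).
By Lemma~\ref{lem:geometric}, we can compose \(\mu\) with a stable isometry so that \(\iota \coloneqq \mu|_{\bU}\) is geometric.
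Then \(\dc(\iota) = HgK\).

\emph{The map is injective.}
Let \(\iota_1,\iota_2\) correspond to the geometric pairs \((E_i,E_i+O_i)\), \(i = 1,2\), and suppose that \(\dc(\iota_1) = \dc(\iota_2)\).
We can then choose their extensions so that \(\mu_2^\sharp \in H\mu_1^\sharp\).
The isometry \(\gamma \coloneqq \mu_2 \circ \mu_1^{-1}\) satisfies
\[
    \gamma^\sharp \in H, \qquad \gamma(E_1) = E_2, \qquad \gamma(O_1) = O_2.
\]
The classes \(E_i\) are nef, and so are the classes \(2E_i + O_i\), because \((2E_i + O_i) \cdot O_i = 0\).
Apply Lemma~\ref{lem:ample} to \(\gamma\) and \(A = \{E_1, 2E_1 + O_1\}\).
The resulting isometry \(\alpha\) lies in \(\aut(X)\) by \eqref{eq:Torelli}.
Since \(A\) spans \(\iota_1(\bU)\), we have \(\alpha \circ \iota_1 = \iota_2\).
This proves the formula.

\emph{The choice of section is irrelevant.}
By Lemma~\ref{lem:Eichler}(a), two geometric embeddings with the same fiber class differ by a stable isometry.
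They therefore have the same frame and the same image under \(\dc\), so they lie in the same \(\aut(X)\)-orbit by injectivity.
Hence forgetting the section identifies \(\fr_X^{-1}(W)\) with the set of \(\Aut(X)\)-orbits of jacobian fibrations with frame \(W\).
\qed

\section{Example} \label{sec:example}

Suppose that \(S_X \cong \bU \oplus [-2d]\), where \(d \geq 2\) has \(k\) distinct prime factors.
The only frame is \(W = [-2d]\), and
\[
    G \cong \{u \in \IZ/2d\IZ \mid u^2 \equiv 1 \bmod 4d\}
\]
has order \(2^k\) by the Chinese remainder theorem.
The subgroup \(K = \{\pm 1\}\) has order \(2\).
As \(T_X\) has odd rank, its only Hodge isometries are \(\pm\id\) \cite[Ch.~3, Cor.~3.5]{Huybrechts}, so \(H = K\).
Corollary~\ref{cor:total} gives
\[
    |\cJ_X/\Aut(X)| = 2^{k-1},
\]
in agreement with a result of Mezzedimi~\cite{Mezzedimi}.
Examples of higher Picard number are worked out in \cite[\S3]{FV}.

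\end{document}
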